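\documentclass{article}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\real}{\mathbb{R}_+}
\newcommand{\OPT}{\mathsf{opt}}
\newcommand{\vzero}{\mathbf{0}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}

\title{Continuous Submodular Maximization: A Short Proof of the Tight Guarantee}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
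Feldman and Karbasi showed that a smooth monotone continuous submodular function can be maximized under a linear constraint to within a factor of $1-1/e-\eps$ and a small additive error, even when it does not have diminishing returns. We give a short self-contained proof of their theorem, using a simpler variant of their algorithm. The proof rounds two coordinates of an optimal solution down, deletes a third, and rounds all the others up to a fixed list of step lengths. Coordinate ascent then needs no line search, and its analysis involves neither smoothness nor an additive error. The running time improves as well: it depends logarithmically on the budget, and nearly quadratically on $1/\eps$.
\end{abstract}

\section{Introduction}

Submodularity explains why greedy algorithms succeed in many selection problems. For a monotone submodular set function, a greedy algorithm attains a $(1-1/e)$-approximation under a cardinality constraint~\cite{NWF}, and also, after a few elements have been guessed, under a knapsack constraint~\cite{Sviridenko}. Polynomially many value queries cannot give a better constant~\cite{NW}.

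The definition of submodularity carries over to functions on a box in $\real^n$~\cite{Bach}. There, however, it restricts only the interaction between different coordinates. Along a single coordinate the function may be flat for a long time and then rise steeply, so a step that is slightly too short can lose all its value. Most work on maximization excludes this behavior by assuming diminishing returns along each coordinate as well (DR-submodularity).

Feldman and Karbasi~\cite{FK} removed this assumption. Let $F$ be a non-negative, monotone, submodular and $L$-smooth function of $n$ variables, and let $\OPT$ maximize it subject to $\|\vx\|_1\le B$. Their main theorem gives, for every $\eps\in(0,1)$, a deterministic algorithm that finds a solution of value at least
\begin{equation}\label{eq:fk_value}
(1-1/e-4\eps)\cdot F(\OPT)-\eps(B+2)L
\end{equation}
in time\footnote{This is the total stated at the end of Section~5 of~\cite{FK}. The theorem also counts $O(n^3/\eps^3)$ iterations of $O(n\sqrt{B/\eps}+n\log n)$ time each, and their product has $\eps^{3.5}$ in place of $\eps^{2.5}$. We meet the smaller of the two totals. Section and appendix numbers refer to the arXiv version of~\cite{FK}.}
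\begin{equation}\label{eq:fk_time}
O(n^4\sqrt{B}/\eps^{2.5}+n^4\log n/\eps^3)\enspace.
\end{equation}
The algorithm guesses two coordinates and completes them by coordinate ascent. Most of the proof goes into carrying out these two steps over a continuous domain.

We keep this outline and change both steps, which gives a much shorter proof that \eqref{eq:fk_value} is achievable in time~\eqref{eq:fk_time}. \textbf{Our contributions} are the following.
\begin{itemize}
\item \emph{Ascent with fixed step lengths.} The ascent of~\cite{FK} looks for a step of nearly optimal gain per unit length. This takes a line search (their Appendix~A), an induction that carries its error (their Section~3), and a three-case argument for the end of the budget (their Section~4). We instead round one comparison vector \emph{up} to a geometric list of lengths. By monotonicity no value is lost, and the extra cost only perturbs an exponent. All three parts are replaced by Lemma~\ref{lem:ascent}, which does not even require continuity.

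\item \emph{Coarse guesses made in advance.} In~\cite{FK} the second guess depends on the first, and each is turned into a point by a search followed by a carefully biased interpolation (their Section~5 and Appendix~B). We observe that the guesses can be prepared separately on each axis, and that a constant relative accuracy is enough. Ordinary binary search then supplies $O(\log(1/\eps))$ candidates per coordinate. This saving also pays for scanning the whole list of step lengths in every iteration.
\end{itemize}
The resulting Theorem~\ref{thm:main} is somewhat stronger than the original. Its additive error is $\eps L$, and its running time is $O(n^4/\eps^2)$ up to logarithmic factors in $n$, $1/\eps$ and $B$. The proof relies on no earlier result about submodular maximization.

\subsection{Related Work}

Greedy selection with partial enumeration goes back to Khuller, Moss and Naor~\cite{KMN} for coverage functions and to Sviridenko~\cite{Sviridenko} for submodular set functions. Both guess three elements. Feldman, Nutov and Shoham~\cite{FNS} and, independently, Kulik, Schwartz and Shachnai~\cite{KSS} showed that two suffice. Like~\cite{FK}, we use the accounting that appears in~\cite{FNS}: the greedy algorithm competes with the optimum minus one element, and the guessed pair pays for that element. The exponential decay in Lemma~\ref{lem:ascent} is the classical greedy argument.

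On the integer lattice, Soma et al.~\cite{SKIK} obtained a $(1-1/e)$-approximation under a knapsack constraint in pseudo-polynomial time. Soma and Yoshida~\cite{SY} locate geometrically spaced function values along a coordinate by binary search, and Proposition~\ref{prop:guess} uses the same device. Rounding sizes to powers of $1+\eps$ is standard in approximation schemes. The supplement to the conference version of~\cite{FK} reduces the continuous problem to the integer lattice, but it also reports an error in the analysis of the algorithm of~\cite{SY} that this reduction would call. We know of no simpler proof of \eqref{eq:fk_value} and~\eqref{eq:fk_time} in the literature than the one in~\cite{FK}.

In the continuous domain, Bian et al.~\cite{BMBK} achieve the ratio $1-1/e$ for monotone DR-submodular functions. Niazadeh, Roughgarden and Wang~\cite{NRW} achieve $1/2$ for non-monotone submodular functions when the box is the only constraint.

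\section{Preliminaries and Problem Formulation}

We write $\vee$ and $\wedge$ for the coordinate-wise maximum and minimum, and $\ve_i$ for the $i$-th unit vector. A function $F\colon[\vzero,\vu]\to\real$ is \emph{monotone} if $\vx\le\vy$ implies $F(\vx)\le F(\vy)$. It is \emph{submodular} if $F(\vx)+F(\vy)\ge F(\vx\vee\vy)+F(\vx\wedge\vy)$ for all $\vx,\vy$, and \emph{$L$-smooth} if its gradient is $L$-Lipschitz in the Euclidean norm. Given a function with these three properties, the problem is
\[
\max\{F(\vx) : \vx\in[\vzero,\vu],\ \|\vx\|_1\le B\}\enspace,
\]
and $\OPT$ denotes an optimal solution. Other boxes, and linear constraints with positive coefficients, reduce to this form by shifting and scaling. An evaluation of $F$ and an arithmetic operation each take unit time.

We may assume that $0<u_i\le B$ for every $i$, and, by adding dummy coordinates, that $n\ge3$. We also assume $\eps<1/4$, since otherwise \eqref{eq:fk_value} is non-positive and $\vzero$ attains it. Set $\alpha=1-e^{4\eps-1}$. The concavity of $t\mapsto1-e^{-t}$ gives $\alpha\ge(1-4\eps)(1-1/e)>0$, and so
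\begin{equation}\label{eq:alpha}
1-1/e-3\eps\le\alpha\le1-1/e<19/30\enspace.
\end{equation}

To avoid keeping track of the box, we extend $F$ to $\real^n$ by $F(\vx)=F(\vx\wedge\vu)$. The extension is monotone and submodular because $\vx\mapsto\vx\wedge\vu$ preserves $\vee$ and $\wedge$. We use submodularity only through the following well-known form of it.

\begin{observation}\label{obs:dr}
If $\vzero\le\vx\le\vy$, $x_i=y_i$ and $t\ge0$, then $F(\vy+t\ve_i)-F(\vy)\le F(\vx+t\ve_i)-F(\vx)$.
\end{observation}
\begin{proof}
The vectors $\vx+t\ve_i$ and $\vy$ have maximum $\vy+t\ve_i$ and minimum $\vx$.
\end{proof}

\section{Coordinate Ascent with Fixed Step Lengths}

This section analyzes Algorithm~\ref{alg:ascent}. It starts from a vector $\vs\in\real^n$ with $\|\vs\|_1\le B$, and repeatedly takes the step of largest gain per unit length, drawing the length from a geometric sequence.

\begin{algorithm}[ht]
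\DontPrintSemicolon
\caption{\textsc{Ascent}$(\vs,\eps)$}\label{alg:ascent}
Let $\vx\gets\vs$, $R\gets B-\|\vs\|_1$ and $\delta\gets\eps R/(n+1)$. Write $D=\{\delta(1+\eps)^k : k=0,1,2,\dots\}$.\;
\While{$\|\vx\|_1+\delta<B$}{
Among all $i\in[n]$ and $d\in D$ with $\|\vx\|_1+d\le B$, pick a pair maximizing $\frac{F(\vx+d\ve_i)-F(\vx)}{d}$.\;
Set $\vx\gets\vx+d\ve_i$.\;
}
\Return{$\vx\wedge\vu$}.
\end{algorithm}

The output is feasible, and $F(\vx)$ never decreases during the execution. We first bound the running time.

\begin{observation}\label{obs:time}
Algorithm~\ref{alg:ascent} makes $O(n/\eps)$ iterations, each taking $O(n\log(n/\eps)/\eps)$ time.
\end{observation}
\begin{proof}
If $R=0$, there are no iterations. Otherwise, every step has length in $[\delta,R]$, and $R/\delta=(n+1)/\eps$. Hence there are at most $(n+1)/\eps$ steps, and only $O(\log(n/\eps)/\eps)$ members of $D$ have to be examined.
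\end{proof}

The next lemma says that the algorithm competes with every extension $\vs+\vz$ of its starting point that leaves room in the budget for a second copy of the largest coordinate of $\vz$.

\begin{lemma}\label{lem:ascent}
If $\vz\in\real^n$ and $\|\vs\|_1+\|\vz\|_1+\|\vz\|_\infty\le B$, then the output of Algorithm~\ref{alg:ascent} has value at least $(1-\alpha)\cdot F(\vs)+\alpha\cdot F(\vs+\vz)$.
\end{lemma}
\begin{proof}
We may assume that the gap $g(\vx)=F(\vs+\vz)-F(\vx)$ is positive throughout the execution, since otherwise the lemma follows from monotonicity. In particular, $\vz\ne\vzero$ and $R>0$.

Let $w_i$ be the smallest member of $D$ that is at least $z_i$. Then $w_i\le(1+\eps)z_i+\delta$, and so
\[
\|\vw\|_1+\|\vw\|_\infty\le(1+\eps)R+(n+1)\delta=(1+2\eps)R\enspace.
\]
Multiplying by $1-2\eps$ and using $\|\vw\|_\infty\le\|\vw\|_1$, we get
\begin{equation}\label{eq:room}
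R-\|\vw\|_\infty\ge(1-4\eps)\|\vw\|_1\enspace.
\end{equation}

As long as $\|\vx\|_1+\|\vw\|_\infty<B$, the loop continues and all the steps $w_j\ve_j$ are available to it. If the step it picks has length $d$ and gains $\rho d$, then
\[
g(\vx)\le F(\vx+\vw)-F(\vx)\le\sum_{j=1}^n[F(\vx+w_j\ve_j)-F(\vx)]\le\rho\|\vw\|_1\enspace.
\]
Here the first inequality holds since $\vx+\vw\ge\vs+\vz$, the second follows from Observation~\ref{obs:dr} by adding the coordinates of $\vw$ one at a time, and the third is the greedy choice. Thus, the gap after the step is $g(\vx)-\rho d\le e^{-d/\|\vw\|_1}g(\vx)$.

When $\|\vx\|_1+\|\vw\|_\infty<B$ first fails, the steps taken have total length at least $R-\|\vw\|_\infty$. By~\eqref{eq:room}, at that moment $g(\vx)\le e^{4\eps-1}g(\vs)=(1-\alpha)g(\vs)$, which rearranges to the claimed bound.
\end{proof}

\section{Optimal Approximation Ratio}

It remains to find a good starting point. We build it from a short list of candidates on each axis, given by the next proposition. Its proof, in Appendix~\ref{app:guess}, is a binary search, and it is the only place where smoothness is used.

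\begin{proposition}\label{prop:guess}
For every $i\in[n]$, one can compute in $O(\log(1/\eps)\cdot\log((B+1)/\eps))$ time a set $T_i\subseteq[0,u_i]$ of size $O(\log(1/\eps))$ with the following property. For every $t\in[0,u_i]$ there is $a\in T_i$ such that $a\le t$ and
\[
F(t\ve_i)-F(a\ve_i)\le\frac{F(t\ve_i)}{40}+\frac{\eps}{2}\,(F(\OPT)+L)\enspace.
\]
\end{proposition}

Algorithm~\ref{alg:pairs} runs the ascent from every feasible pair of candidates.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{Ascent-From-Pairs}$(\eps)$}\label{alg:pairs}
Compute the sets $T_1,\dots,T_n$ of Proposition~\ref{prop:guess}.\;
\For{all distinct $i,j\in[n]$ and all $a\in T_i$, $b\in T_j$ with $a+b\le B$}{
Run \textsc{Ascent}$(a\ve_i+b\ve_j,\eps)$.\;
}
\Return{the most valuable of the outputs}.
\end{algorithm}

\begin{observation}\label{obs:total}
Algorithm~\ref{alg:pairs} runs in time
\[
O\big(n^4\eps^{-2}\log^2(1/\eps)\log(n/\eps)+n\log(1/\eps)\log(B+1)\big)\enspace,
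\]
which is within the bound~\eqref{eq:fk_time}.
\end{observation}
\begin{proof}
There are $O(n^2\log^2(1/\eps))$ starting points, and by Observation~\ref{obs:time} each costs $O(n^2\log(n/\eps)/\eps^2)$ time. Adding the time for the $n$ sets $T_i$ gives the displayed bound. Its first term is $O(n^4\log n/\eps^3)$ because $\log^3(1/\eps)=O(1/\eps)$. Its second term is $O(n\sqrt{B}/\eps)$ because $\ln(B+1)\le\sqrt{B}$.
\end{proof}

\begin{lemma}\label{lem:value}
The output of Algorithm~\ref{alg:pairs} has value at least $(1-1/e-4\eps)\cdot F(\OPT)-\eps L$.
\end{lemma}
\begin{proof}
Let $\Delta_i=F(\OPT)-F(\OPT-\OPT_i\ve_i)$. Number the coordinates so that $\Delta_1$ and $\Delta_2$ are the two largest of these values, and $\OPT_3$ is the largest of $\OPT_3,\dots,\OPT_n$. Put
\[
\vp=\OPT_1\ve_1+\OPT_2\ve_2\qquad\text{and}\qquad\vz=\OPT-\vp-\OPT_3\ve_3\enspace.
\]
Observation~\ref{obs:dr} gives $\Delta_1\le F(\OPT_1\ve_1)-F(\vzero)$ and $\Delta_2\le F(\vp)-F(\OPT_1\ve_1)$. Hence $2\Delta_3\le\Delta_1+\Delta_2\le F(\vp)$, that is,
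\begin{equation}\label{eq:delete}
F(\vp+\vz)\ge F(\OPT)-F(\vp)/2\enspace.
\end{equation}

For $i=1,2$, let $a_i\in T_i$ be the point that Proposition~\ref{prop:guess} provides for $t=\OPT_i$, and let $\vs=a_1\ve_1+a_2\ve_2$. For $\vy\in\{\vzero,\vz\}$, we pass from $\vs+\vy$ to $\vp+\vy$ by raising the first coordinate and then the second. Applying Observation~\ref{obs:dr} to each of the two moves, and then using $F(\OPT_i\ve_i)\le F(\vp)$, we get
\begin{equation}\label{eq:down}
F(\vp+\vy)-F(\vs+\vy)\le\sum_{i=1}^2[F(\OPT_i\ve_i)-F(a_i\ve_i)]\le\frac{F(\vp)}{20}+\eps(F(\OPT)+L)\enspace.
\end{equation}

Since $\vs\le\vp$ and $\|\vz\|_\infty\le\OPT_3$, we have $\|\vs\|_1+\|\vz\|_1+\|\vz\|_\infty\le\|\OPT\|_1\le B$. So Algorithm~\ref{alg:pairs} runs the ascent from $\vs$, and by Lemma~\ref{lem:ascent} this run yields a value of at least
\begin{align*}
(1-\alpha)F(\vs)+\alpha F(\vs+\vz)
&\ge(1-\alpha)F(\vp)+\alpha F(\vp+\vz)-\frac{F(\vp)}{20}-\eps(F(\OPT)+L)\\
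&\ge(\alpha-\eps)F(\OPT)+\Big(\frac{19}{20}-\frac{3\alpha}{2}\Big)F(\vp)-\eps L\\
&\ge(1-1/e-4\eps)F(\OPT)-\eps L\enspace,
\end{align*}
where the three inequalities follow from \eqref{eq:down}, \eqref{eq:delete} and~\eqref{eq:alpha}, respectively.
\end{proof}

Observation~\ref{obs:total} and Lemma~\ref{lem:value} together prove our result.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1/4)$, Algorithm~\ref{alg:pairs} returns a feasible solution of value at least $(1-1/e-4\eps)\cdot F(\OPT)-\eps L$ in time $O(n^4\eps^{-2}\log^2(1/\eps)\log(n/\eps)+n\log(1/\eps)\log(B+1))$. In particular, for every $\eps\in(0,1)$, a deterministic algorithm attains the value~\eqref{eq:fk_value} in time~\eqref{eq:fk_time}.
\end{theorem}

Our iterations are fewer and longer than those of~\cite{FK}. To recover their count, cut each scan over the step lengths into $O(\log(1/\eps)/\eps)$ pieces. This gives $O(n^3/\eps^3)$ pieces in total, each taking $O(n\log n)$ time.

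The algorithm also parallelizes. The binary searches are independent of one another, and so are the runs of the ascent. If each run divides its step lengths among $\lceil1/\eps\rceil$ machines, then an iteration takes $O(n\log(n/\eps))$ time, including the selection of the best step. This uses $O(n^2/\eps^2)$ machines, as in~\cite{FK}, and the parallel time is $O(n^2\log(n/\eps)/\eps+\log(B+1))$. For $B\ge1$, that is within their parallel bound of $O(n^2\sqrt{B}/\eps^{1.5}+n^2\log n/\eps)$.

\section{Conclusion}

The theorem of Feldman and Karbasi follows from the discrete two-guess argument and two roundings. Coordinates left to the ascent are rounded up, which needs only monotonicity. The two guessed coordinates are rounded down, which needs smoothness only along the coordinate axes.

\appendix

\section{Proof of Proposition~\ref*{prop:guess}}\label{app:guess}

Let $f(t)=F(t\ve_i)$ and $M=f(u_i)$. Note that $M\le F(\OPT)$, since $u_i\ve_i$ is feasible. By the mean value theorem, $f'\le M/u_i$ somewhere in $[0,u_i]$, so by smoothness $f'\le M/u_i+Lu_i$ everywhere in it. Divide $[0,u_i]$ into $m=\lceil2(1+B^2)/\eps\rceil$ equal cells. Across one cell, $f$ grows by at most
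\[
(M+Lu_i^2)/m\le\tfrac{\eps}{2}(F(\OPT)+L)\enspace.
\]

Call the numbers $(39/40)^kM$, for $k=0,1,\dots,\lceil40\ln(2/\eps)\rceil$, \emph{levels}. For each level $v$, use binary search to find the first cell at whose right endpoint $f\ge v$, and let $a_v$ be the left endpoint of that cell. The set $T_i$ consists of $0$ and the points $a_v$. Each search takes $O(\log m)$ time, so the size and the running time are as claimed.

Now let $t\in[0,u_i]$. If $f(t)$ is below every level, then $f(t)\le\eps M/2$, and $a=0$ works. Otherwise, the largest level $v\le f(t)$ satisfies $v\ge\frac{39}{40}f(t)$. A cell containing $t$ has $f\ge v$ at its right endpoint, so $a_v\le t$. Finally, the bound on the growth across a cell gives $f(a_v)\ge v-\frac{\eps}{2}(F(\OPT)+L)$, so $a=a_v$ works.\qed

\end{document}
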